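\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{assumptions}[equation]{Assumptions}

\newcommand{\mc}{\mathcal}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\wt}{\widetilde}
\newcommand{\coH}{\operatorname{H}}
\newcommand{\rgr}{\operatorname{gr-\negmedspace}}
\newcommand{\rqgr}{\operatorname{qgr-\negmedspace}}
\newcommand{\rQgr}{\operatorname{Qgr-\negmedspace}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coh}{coh}
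\DeclareMathOperator{\calHom}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\calTor}{\mathcal{T}\mathit{or}}

\begin{document}
\title[Na{\"\i}ve blowups via stable modules]
{Na{\"\i}ve Noncommutative Blowups via Stable Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R=R(X,c,\mc{L},\sigma)$ be the na{\"\i}ve blowup algebra of a projective
variety $X$ of dimension $d\geq 2$ at a point $c$ whose $\sigma$-orbit is
critically dense. We give a short proof of the theorem of Keeler, Rogalski and
Stafford on the structure of $R$. The method is to realize every finite diagram
in $\rqgr R$ as a diagram of coherent sheaves on $X$. It shows, among other
things, that:
\begin{enumerate}
\item[(1)] $R$ is noetherian, but $R\otimes_kC$ is not, for an explicit
principal ideal domain~$C$.
\item[(2)] The simple objects of $\rqgr R$ correspond to the closed points of
$X$, but the point modules have no fine moduli scheme locally of finite type.
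\item[(3)] $\coH^1(R)$ is infinite dimensional, while $\rqgr R$ has
cohomological dimension exactly $d$.
\end{enumerate}
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}

A projective variety with an automorphism and a suitable invertible sheaf
determines a twisted homogeneous coordinate ring, which behaves much like a
commutative coordinate ring \cite{AV}. Keeler, Rogalski and Stafford \cite{KRS}
discovered that imposing a single base point on this construction gives algebras
that remain noetherian but lose many other good properties. The purpose of this
paper is to give a short proof of their theorem.

We first recall the construction. Let $X$ be an integral projective scheme over
an algebraically closed field $k$, let $\sigma\in\Aut(X)$, and write
$\mc{F}^\sigma=\sigma^*\mc{F}$. Given an invertible sheaf $\mc{L}$ and a closed
point $c$ of infinite order, with ideal sheaf $\mc{I}_c$, put
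\[
\mc{L}_n=\mc{L}\otimes\mc{L}^\sigma\otimes\cdots\otimes\mc{L}^{\sigma^{n-1}}
\qquad\text{and}\qquad
\mc{J}_n=\bigl(\mc{I}_c\mc{I}_c^\sigma\cdots\mc{I}_c^{\sigma^{n-1}}\bigr)
\otimes\mc{L}_n .
\]
The identifications $\mc{J}_m\otimes\mc{J}_n^{\sigma^m}=\mc{J}_{m+n}$ make
$\mc{R}=\bigoplus_{n\geq0}\mc{J}_n$ into a bimodule algebra. Its sections form
the \emph{na{\"\i}ve blowup algebra}
\[
R=R(X,c,\mc{L},\sigma)=\bigoplus_{n\geq0}\coH^0(X,\mc{J}_n),
\]
in which $rs=r\otimes s^{\sigma^m}$ for $r\in R_m$. We write $\rgr R$ for the
category of finitely generated graded right $R$-modules and $\rqgr R$ for its
quotient by the finite dimensional ones. The analogous categories for $\mc{R}$
are described in Section~\ref{background}. All quotient functors are
denoted by $\pi$.

The statement needs a few more terms. The sheaf $\mc{L}$ is \emph{$\sigma$-ample}
if, for each coherent $\mc{F}$ and all $n\gg0$, the sheaf $\mc{F}\otimes\mc{L}_n$
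is globally generated and has no higher cohomology. An infinite subset of $X$ is
\emph{critically dense} if all of its infinite subsets are dense. The algebra $R$
is \emph{strongly noetherian} if $R\otimes_kC$ is noetherian for every
commutative noetherian $k$-algebra $C$. It satisfies $\chi_j$ if
$\dim_k\Ext^i_R(k,M)<\infty$ for all $i\leq j$ and $M\in\rgr R$. A \emph{point
module} is a graded factor $P$ of $R$ with $\dim_kP_n=1$ for all $n\geq0$.

\begin{theorem}[{\cite[Theorem~1.1]{KRS}}]\label{main}
Suppose that $\dim X\geq2$, that $\mc{L}$ is very ample and $\sigma$-ample, and
that the orbit $\{\sigma^n(c):n\in\ZZ\}$ is critically dense. Then:
\begin{enumerate}
\item $\rqgr R\simeq\rqgr\mc{R}$, and this category does not depend on $\mc{L}$.
\item $R$ is left and right noetherian.
\item $R$ is not strongly noetherian.
\item The isomorphism classes of simple objects of $\rqgr R$ are in bijection
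with the closed points of $X$.
\item If $R$ is generated in degree one, then the simple objects are the images
of the point modules, but no scheme locally of finite type parametrizes the
point modules, either in $\rgr R$ or in $\rqgr R$.
\item The cohomological dimension of $\rqgr R$ is finite. If $X$ is smooth, so
is its homological dimension.
\item $\coH^1(R)=\Ext^1_{\rqgr R}(\pi R,\pi R)$ is infinite dimensional.
\item $R$ satisfies $\chi_1$ and fails $\chi_2$.
\end{enumerate}
\end{theorem}

Parts~1 and~2 and the condition $\chi_1$ are proved in Theorem~\ref{equiv}.
Part~3 is Theorem~\ref{not-strong}, part~4 follows from Corollary~\ref{simples}
and part~1, part~5 is Theorem~\ref{points}, and part~6 is Theorem~\ref{dims}.
Part~7 and the failure of $\chi_2$ are Theorem~\ref{chi}.

The first such algebras were found by Rogalski \cite{Ro}, for $X=\mathbb{P}^n$.
After \cite{KRS}, Rogalski and Stafford \cite{RS} allowed $c$ to be a
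zero-dimensional subscheme and dropped very ampleness. They follow the plan of
\cite{KRS}, with a more delicate proof of ampleness, and we do not treat their
more general setting. Nevins and Sierra \cite{NS} explained part~5 by showing
that the point modules are parametrized by an infinite blowup of $X$.

Let us describe where the savings come from. The main one is
Theorem~\ref{structure}. In large degree, a coherent $\mc{R}$-module is obtained
from a single coherent sheaf by imposing vanishing at successive points of the
orbit, and Hartogs' theorem shows that this process does not change
homomorphisms. So $\rqgr\mc{R}$ is an increasing union of full subcategories of
$\coh X$. We prove this directly, and it replaces the theory of Goldie torsion
modules and the filtration arguments of \cite{KRS}. It also identifies $R$ with
the coordinate ring of $\rqgr\mc{R}$ in the sense of Artin and Zhang. Their
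form of Serre's theorem then gives the noetherian property, the equivalence of
categories and $\chi_1$ together, whereas \cite{KRS} uses Van den Bergh's
theorem \cite{VB} for the first two and a separate calculation for the third.
The only vanishing statement we need concerns $\coH^1$, and it comes from a
dimension count. Finally, part~3 is proved by writing down a principal ideal
domain, without the generic flatness theorem of \cite{ASZ}.

No result of \cite{Ro,KRS,RS,NS} is used below. Apart from textbook material, we
quote only two general results of Artin and Zhang \cite{AZ} and Keeler's theorem
\cite{Ke} on the symmetry of $\sigma$-ampleness.

We do, however, reuse several ideas. The chain of colon sheaves in
Lemma~\ref{submodules} is adapted from \cite[Proposition~3.10]{KRS}. The shape
of a module in large degree and the description of $\Hom$ as a direct limit
appear in \cite[Section~6]{KRS}. The reduction of ampleness to separating points,
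one very ample factor at a time, is from \cite[Section~4]{KRS}, and counting
separated points is also the approach of \cite{RS}. The count in
Theorem~\ref{chi} is essentially that of \cite[Section~7]{KRS}, and directed
systems were already used to bound homological dimension in \cite{Ro}. The
obstruction behind parts~3 and~5, namely that $\mc{R}$ is not flat over $X$ along
the orbit, is the one found in \cite[Sections~9 and~10]{KRS}.

The method also gives the exact values in part~6. If $d=\dim X$, then
\cite[Section~8]{KRS} places the cohomological dimension in $\{d-1,d\}$ and, for
smooth $X$, the homological dimension in $\{d,d+1\}$. It is conjectured there
that both are $d$, and Theorem~\ref{dims} confirms this.

\section{Notation and background material}\label{background}

In this section we put $\mc{R}$-modules into a convenient form and state the
theorem of Artin and Zhang. The following hypotheses hold for the rest of the
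paper.

\begin{assumptions}\label{standing}
The data $(X,c,\mc{L},\sigma)$ are as in Theorem~\ref{main}, and
$d=\dim X\geq2$. Set $c_j=\sigma^{-j}(c)$, so that
$\mc{I}_c^{\sigma^j}=\mc{I}_{c_j}$, and let $\m_j$ be the maximal ideal of
$\OO_{X,c_j}$. For $m\leq n$, let $\mc{I}_{m,n}$ be the ideal sheaf of
$\{c_m,\dots,c_{n-1}\}$. Write $k(x)$ for the skyscraper sheaf at a closed
point $x$.
\end{assumptions}

Critical density says that
\begin{equation}\label{cofinite}
\text{every nonempty open subset of $X$ contains all but finitely many $c_j$.}
\end{equation}
Thus a coherent sheaf has a free stalk (possibly zero) at all but finitely many
$c_j$. Also $X$ is smooth at one $c_j$, and hence at all of them, so
$\dim_k\m_j/\m_j^2=d$. Since the $c_j$ are distinct,
$\mc{I}_{m,n}=\mc{I}_{c_m}\otimes\cdots\otimes\mc{I}_{c_{n-1}}$ and
$\mc{J}_n=\mc{J}_1\otimes\cdots\otimes\mc{J}_1^{\sigma^{n-1}}$. In the embedding
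given by $\mc{L}$ the point $c$ is cut out by hyperplanes, so $\mc{J}_1$, and
therefore every $\mc{J}_n$, is globally generated.

A graded right $\mc{R}$-module is a sequence of quasi-coherent sheaves
$\mc{G}_n$, for $n\in\ZZ$, with associative maps
$\mc{G}_n\otimes\mc{J}_r^{\sigma^n}\to\mc{G}_{n+r}$. Its shift by $r$ has terms
$\mc{G}_{n+r}^{\sigma^{-r}}$. The maps with $r=1$ are arbitrary and determine the
others. Extend the definition of $\mc{L}_n$ to $n<0$ by the rule
$\mc{L}_{n+1}=\mc{L}_n\otimes\mc{L}^{\sigma^n}$, and write
$\mc{G}_n=\mc{M}_n\otimes\mc{L}_n$. A module $\mc{M}$ is then just a sequence of
quasi-coherent sheaves $\mc{M}_n$ with arbitrary maps
\begin{equation}\label{module}
\mu_n:\mc{M}_n\otimes\mc{I}_{c_n}\longrightarrow\mc{M}_{n+1}.
\end{equation}
We use this description from now on. The $R$-module of sections of $\mc{M}$ is
$\Gamma(\mc{M})=\bigoplus_n\coH^0(X,\mc{M}_n\otimes\mc{L}_n)$.

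For a coherent sheaf $\mc{F}$, let $\Phi_m\mc{F}$ be the module freely generated
by $\mc{F}$ in degree $m$. Its terms are $\mc{F}\otimes\mc{I}_{m,n}$ for
$n\geq m$ and zero for $n<m$. We have
\begin{equation}\label{adjoint}
\Hom_{\mc{R}}(\Phi_m\mc{F},\mc{N})=\Hom_X(\mc{F},\mc{N}_m)
\qquad\text{and}\qquad
\mc{R}[-m]=\Phi_m(\mc{L}_m^{-1}).
\end{equation}
A module is \emph{coherent} if it is a quotient of a finite direct sum of modules
$\Phi_m\mc{F}$. The coherent modules form the category $\rgr\mc{R}$, which will
be shown to be abelian in Theorem~\ref{structure}. Its quotient by the
\emph{torsion} modules, those which vanish in large degree, is $\rqgr\mc{R}$.
Since $\mc{L}$ does not appear in \eqref{module} or in the definition of
$\Phi_m$, neither category depends on $\mc{L}$.

It is enough to work with right modules. Indeed, the maps
$r\mapsto r^{\sigma^{1-n}}$ on $R_n$ give an anti-isomorphism from $R$ to
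$R(X,c,\mc{L},\sigma^{-1})$. By Keeler's theorem, an invertible sheaf on a
projective scheme is $\sigma$-ample if and only if it is $\sigma^{-1}$-ample
\cite[Theorem~1.2 and Corollary~5.1]{Ke}. So $R^{\mathrm{op}}$ also arises from
data satisfying Assumptions~\ref{standing}.

\begin{theorem}[{Artin--Zhang \cite[Theorem~4.5]{AZ}}]\label{AZ}
Let $\mathsf{C}$ be a $k$-linear abelian category with noetherian objects and
finite dimensional $\Hom$ spaces. Let $O$ be an object and $M\mapsto M[1]$ an
autoequivalence. Assume that:
\begin{enumerate}
\item[(a)] every object is a quotient of a finite direct sum of objects $O[-n]$
with $n>0$;
\item[(b)] for every epimorphism $M\to N$, the map
$\Hom(O[-n],M)\to\Hom(O[-n],N)$ is surjective for $n\gg0$.
\end{enumerate}
Then $A=\bigoplus_{n\geq0}\Hom(O,O[n])$ is right noetherian and satisfies
$\chi_1$. Moreover, $M\mapsto\pi\bigoplus_{n\geq0}\Hom(O,M[n])$ is an
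equivalence $\mathsf{C}\simeq\rqgr A$ compatible with the shifts.
\end{theorem}

\section{Stable modules}\label{sect-stable}

The aim of this section is to describe $\rqgr\mc{R}$ in terms of coherent sheaves
on $X$. Ampleness plays no role here.

\begin{definition}\label{stable}
A coherent sheaf is \emph{$m$-free} if its stalk at $c_j$ is free for every
$j\geq m$. A module $\mc{M}$ is \emph{stable from $m$} if $\mc{M}_m$ is an
$m$-free coherent sheaf and $\mc{M}_{\geq m}=\Phi_m\mc{M}_m$. It is \emph{stable}
if this holds for some $m$.
\end{definition}

If $\mc{F}$ is $m$-free, then at each point of $X$ either $\mc{F}$ is free or
$\mc{I}_{m,n}$ is the unit ideal. Hence
\begin{equation}\label{tor}
\mc{F}\otimes\mc{I}_{m,n}=\mc{I}_{m,n}\mc{F}\subseteq\mc{F}
\qquad\text{and}\qquad
\calTor_q(\mc{F},\mc{I}_{m,n})=0\quad\text{for }q>0.
\end{equation}
In particular, $\Phi_m$ preserves finite exact sequences of $m$-free sheaves.

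If $\mu_m,\dots,\mu_{n-1}$ are isomorphisms, then $\mc{M}_n$ and $\mc{M}_m$ have
the same stalk at $c_j$ for all $j\geq n$. So a module that is stable from $m$ is
stable from every $n\geq m$. By \eqref{cofinite}, it also follows that $\mc{M}$
is stable as soon as $\mc{M}_n$ is coherent and $\mu_n$ is an isomorphism for all
$n\gg0$.

\begin{theorem}\label{structure}
Keep Assumptions~\ref{standing}.
\begin{enumerate}
\item Coherent $\mc{R}$-modules are noetherian and stable, and their submodules
are coherent.
\item If $\mc{M},\mc{N}\in\rgr\mc{R}$ are stable from $m$, then $\pi\Phi_m$
induces an isomorphism
\[
\Hom_X(\mc{M}_m,\mc{N}_m)\cong\Hom_{\rqgr\mc{R}}(\pi\mc{M},\pi\mc{N}).
\]
\item Given a finite commutative diagram of objects
$\pi\mc{M}\in\rqgr\mc{R}$ and $n\gg0$, the diagram is the image under $\pi\Phi_n$
of a commutative diagram of the $n$-free sheaves $\mc{M}_n$. Its exact sequences
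come from exact sequences of sheaves.
\end{enumerate}
\end{theorem}

The theorem depends on the following lemma.

\begin{lemma}\label{submodules}
Every submodule $\mc{N}$ of a stable module $\mc{M}$ is stable.
\end{lemma}

\begin{proof}
Let $\mc{M}$ be stable from $m$ and put $\mc{F}=\mc{M}_m$. By \eqref{tor}, for
$n\geq m$ we have $\mc{N}_n\subseteq\mc{I}_{m,n}\mc{F}\subseteq\mc{F}$ and
$\mc{I}_{c_n}\mc{N}_n\subseteq\mc{N}_{n+1}$. The colon sheaves
\[
(\mc{N}_n:\mc{I}_{m,n})=\{s\in\mc{F}:\mc{I}_{m,n}s\subseteq\mc{N}_n\}
\supseteq\mc{N}_n
\]
therefore increase with $n$. Choose $r\geq m$ so that they equal a fixed sheaf
$\mc{G}$ for $n\geq r$, and so that $\mc{F}/\mc{G}$ is $r$-free. Then
\[
\mc{I}_{m,n}\mc{G}\ \subseteq\ \mc{N}_n\ \subseteq\
\mc{G}\cap\mc{I}_{m,n}\mc{F}\qquad\text{for }n\geq r.
\]
At $c_j$ with $j\geq r$, the stalk of $\mc{G}$ is a direct summand of that of
$\mc{F}$, so the two outer sheaves agree there. They also agree wherever
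$\mc{I}_{m,n}$ is the unit ideal. Thus $\mc{N}_n=\mc{I}_{m,n}\mc{G}$, and hence
$\mc{N}_{n+1}=\mc{I}_{c_n}\mc{N}_n$, away from $c_m,\dots,c_{r-1}$. At each of
these finitely many points the stalks of the $\mc{N}_n$, for $n\geq r$, form an
ascending chain, which becomes constant. So
$\mc{N}_{n+1}=\mc{I}_{c_n}\mc{N}_n$ on all of $X$ for $n\gg0$. Finally,
$\mc{N}_n$ agrees with $\mc{G}$ at $c_n$ and so is free there. Thus
$\mc{N}_n\otimes\mc{I}_{c_n}=\mc{I}_{c_n}\mc{N}_n$, and $\mu_n$ is an isomorphism
for $n\gg0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
(1) A finite direct sum of modules $\Phi_m\mc{F}$ is stable. By
Lemma~\ref{submodules} and the right exactness of tensor products, so are all
its subquotients. The terms of such a subquotient are coherent sheaves and vanish
in very negative degrees. It is therefore generated by finitely many of its
terms, and so is coherent. Applying this to the union of an ascending chain of
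submodules gives the noetherian property.

(2) By the definition of the quotient category and \eqref{adjoint},
\[
\Hom_{\rqgr\mc{R}}(\pi\mc{M},\pi\mc{N})
=\varinjlim_n\Hom_{\mc{R}}(\mc{M}_{\geq n},\mc{N})
=\varinjlim_{n\geq m}\Hom_X(\mc{M}_n,\mc{N}_n).
\]
Fix $n\geq m$, put $U=X\smallsetminus\{c_n\}$, and follow the $n$th transition
map by restriction to $U$:
\[
\Hom_X(\mc{M}_n,\mc{N}_n)\longrightarrow\Hom_X(\mc{M}_{n+1},\mc{N}_{n+1})
\longrightarrow\Hom_U(\mc{M}_n|_U,\mc{N}_n|_U).
\]
The sheaf $\calHom(\mc{M}_n,\mc{N}_n)$ is free near $c_n$, which is a smooth
point of a variety of dimension at least two. By Hartogs' theorem the composite
is bijective. The second map is injective, because
$\mc{N}_{n+1}\subseteq\mc{N}_n$ is torsion-free at $c_n$. So every transition map
is bijective.

(3) Choose $m$ such that all the modules are stable from $m$. By (2), the
diagram comes from a commutative diagram of the modules $\mc{M}_{\geq m}$. An
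exact sequence comes from a complex with torsion homology, and this complex is
exact in all large degrees.
\end{proof}

Let $x\in X$ be a closed point and choose $m$ so that $k(x)$ is $m$-free; that
is, $x\neq c_j$ for $j\geq m$. All the terms of $\Phi_mk(x)$ in degrees at least
$m$ equal $k(x)$, so $\wt{x}=\pi\Phi_mk(x)$ does not depend on $m$.

\begin{corollary}\label{simples}
The objects $\wt{x}$ are simple and pairwise nonisomorphic, and every nonzero
object of $\rqgr\mc{R}$ has one of them as a quotient. In particular they are all
the simple objects.
\end{corollary}

\begin{proof}
A nonzero submodule of $\Phi_mk(x)$ contains all terms of large degree, so
$\wt{x}$ is simple. Theorem~\ref{structure}(2) gives $\Hom(\wt{x},\wt{y})=0$ for
$x\neq y$. Let $\mc{M}$ be stable from $m$ with $\mc{M}_m\neq0$, and pick a closed
point $x$ in the support of $\mc{M}_m$. Each $\mc{M}_n=\mc{I}_{m,n}\mc{M}_m$ has
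the same support as $\mc{M}_m$, and so surjects onto $k(x)$. For $n\gg0$ this
gives a nonzero map $\pi\mc{M}\to\wt{x}$.
\end{proof}

\section{Ampleness and the equivalence of categories}\label{sect-ample}

We now check the hypotheses of Theorem~\ref{AZ}. Since $\rqgr\mc{R}$ does not
depend on $\mc{L}$, the result below proves parts~1 and~2 of Theorem~\ref{main}
and the first half of part~8.

\begin{theorem}\label{equiv}
The algebra $R$ is noetherian and satisfies $\chi_1$ on both sides. The functor
$\Gamma$ induces an equivalence $\rqgr\mc{R}\simeq\rqgr R$.
\end{theorem}

An invertible sheaf $\mc{A}$ \emph{separates} a finite set $S$ of closed points if
the map $\coH^0(X,\mc{A})\to\bigoplus_{x\in S}\mc{A}\otimes k(x)$ is surjective.

\begin{lemma}\label{separate}
Fix integers $m\leq a$. For $n\gg0$, the sheaf
$\mc{A}_n=\mc{L}^{\sigma^a}\otimes\cdots\otimes\mc{L}^{\sigma^{n-1}}$ separates
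$S_n=\{c_m,\dots,c_{n-1}\}$.
\end{lemma}

\begin{proof}
Each very ample factor lets us separate one more point. Indeed, suppose that
$\mc{A}$ is globally generated and separates $S$, that $\mc{H}$ is very ample,
and that $x\notin S$. For each $y\in S$, take a section of $\mc{A}$ that vanishes
on $S\smallsetminus\{y\}$ but not at $y$, and multiply it by a section of
$\mc{H}$ that vanishes at $x$ but not at $y$. These products, together with any
section that is nonzero at $x$, show that $\mc{A}\otimes\mc{H}$ separates
$S\cup\{x\}$.

The set $S_n$ has $e=a-m$ more points than $\mc{A}_n$ has factors, so we need a
head start. We use Hopf's inequality
\[
h^0(\mc{A}\otimes\mc{H})\geq h^0(\mc{A})+h^0(\mc{H})-1
\]
for invertible sheaves with nonzero sections. It holds because the decomposable
tensors in $\coH^0(\mc{A})\otimes\coH^0(\mc{H})$ form a closed cone of dimension
$h^0(\mc{A})+h^0(\mc{H})-1$, which meets the kernel of multiplication only in
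zero. As $h^0(\mc{L})\geq d+1\geq3$, we get $h^0(\mc{A}_{a+e})\geq2e+1$.

The set $\{c_j:j\geq m\}$ is dense, so evaluations at its points span the dual of
$\coH^0(\mc{A}_{a+e})$. Hence $\mc{A}_{a+e}$ separates some subset $S$ of $2e$ of
these points. Once $S\subseteq S_n$, there remain $n-a-e$ points of $S_n$ and
$n-a-e$ factors of $\mc{A}_n$. Add them one at a time by the first paragraph.
\end{proof}

\begin{proposition}\label{vanishing}
If $\mc{M}\in\rgr\mc{R}$, then $\coH^1(X,\mc{M}_n\otimes\mc{L}_n)=0$ for $n\gg0$.
\end{proposition}

\begin{proof}
Let $\mc{M}$ be stable from $m$ and put $\mc{F}=\mc{M}_m$. For $n\geq m$ there is
an exact sequence
\[
0\to\mc{M}_n\otimes\mc{L}_n\to\mc{F}\otimes\mc{L}_n\overset{\rho}{\to}
\bigoplus_{j=m}^{n-1}\mc{F}\otimes\mc{L}_n\otimes k(c_j)\to0.
\]
Choose $a\geq m$ such that $\mc{F}\otimes\mc{L}_a$ is globally generated. Since
$\mc{F}\otimes\mc{L}_n=(\mc{F}\otimes\mc{L}_a)\otimes\mc{A}_n$, multiplying its
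sections by those from Lemma~\ref{separate} shows that $\rho$ is surjective on
global sections for $n\gg0$. Also $\coH^1(X,\mc{F}\otimes\mc{L}_n)=0$ for
$n\gg0$, by $\sigma$-ampleness. The long exact sequence gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equiv}]
Take $\mathsf{C}=\rqgr\mc{R}$ and $O=\pi\mc{R}$. By Theorem~\ref{structure}, the
objects of $\mathsf{C}$ are noetherian and its $\Hom$ spaces are finite
dimensional. The module $\mc{R}[-n]$ is stable from $n$, by \eqref{adjoint}.
Hence $\pi$ induces an isomorphism
\begin{equation}\label{sections}
\Gamma(\mc{M})_n=\Hom_{\mc{R}}(\mc{R}[-n],\mc{M})\cong
\Hom_{\mathsf{C}}(O[-n],\pi\mc{M})
\quad\text{if $\mc{M}$ is stable from $n$.}
\end{equation}
Since $\mc{R}$ is stable from $0$, this identifies the ring $A$ of
Theorem~\ref{AZ} with $R$. It also identifies the functor of that theorem with
the one induced by $\Gamma$.

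An epimorphism in $\mathsf{C}$ is represented by a surjection of coherent
modules. Applying Proposition~\ref{vanishing} to its kernel and using
\eqref{sections} proves condition (b).

For (a), let $M\in\mathsf{C}$ and let $M'$ be the sum of the images of all maps
$O[-n]\to M$ with $n>0$. This is a finite sum because $M$ is noetherian. If
$M'\neq M$, then Corollary~\ref{simples} gives an epimorphism $M\to\wt{x}$ that
kills $M'$. For $n\gg0$ there is a nonzero map $O[-n]\to\wt{x}$, by
\eqref{sections}, and it lifts to $M$, by (b). This contradicts the definition
of $M'$.

Theorem~\ref{AZ} now gives the assertions on the right, and those on the left
follow by passing to $R^{\mathrm{op}}$.
\end{proof}

From now on we identify $\rqgr R$ with $\rqgr\mc{R}$. Its $\Ext$ groups are
computed in the locally noetherian category $\rQgr R$ of all graded modules
modulo torsion. As usual, they agree with the Yoneda groups formed using only
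noetherian objects.

\section{The failure of $\chi_2$}\label{sect-chi}

This section proves part~7 of Theorem~\ref{main} and completes part~8.

\begin{theorem}\label{chi}
Both $\Ext^1_{\rqgr R}(\pi R,\pi R)$ and $\Ext^2_R(k,R)$ are infinite
dimensional.
\end{theorem}

\begin{proof}
For $n\geq0$, the exact sequence
$0\to\mc{I}_{0,n}\to\OO_X\to\OO_X/\mc{I}_{0,n}\to0$ consists of $n$-free sheaves,
and $\pi\Phi_n\mc{I}_{0,n}=\pi\mc{R}$. Apply $\pi\Phi_n$ and then
$\Hom(\pi\mc{R},-)$. By Theorem~\ref{structure}(2) we obtain an exact sequence
\[
\Hom_X(\mc{I}_{0,n},\OO_X)\to\Hom_X(\mc{I}_{0,n},\OO_X/\mc{I}_{0,n})\to
\Ext^1_{\rqgr R}(\pi R,\pi R).
\]
The first term is $k$, by Hartogs' theorem. The second is
$\bigoplus_{j=0}^{n-1}(\m_j/\m_j^2)^*$, of dimension $nd$. As $n$ is arbitrary,
the third is infinite dimensional.

By \cite[Proposition~7.2]{AZ}, the third term equals
$\varinjlim_n\Ext^1_{\rgr R}(R_{\geq n},R)$. Each group in this limit is finite
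dimensional, since $R$ is noetherian and connected graded. So infinitely many
transition maps fail to be surjective. The cokernel of the $n$th one embeds in
$\Ext^2_{\rgr R}(R_{\geq n}/R_{\geq n+1},R)$, which is a direct sum of copies of
$\Ext^2_R(k,R)_n$. Thus $\Ext^2_R(k,R)$ is nonzero in infinitely many degrees.
\end{proof}

\section{Cohomological and homological dimension}\label{sect-dims}

The \emph{homological dimension} of $\rqgr R$ is the supremum of the $i$ for which
some $\Ext^i(M,N)$ is nonzero. The \emph{cohomological dimension} is defined in
the same way with $M=\pi R$. Allowing all objects of $\rQgr R$ changes neither
number, because $\Ext^i(M,-)$ commutes with direct limits when $M$ is noetherian,
and injective dimension can be tested against noetherian objects. Only the upper
bounds in the next theorem are needed for part~6 of Theorem~\ref{main}.

\begin{theorem}\label{dims}
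The cohomological dimension of $\rqgr R$ is $d$. If $X$ is smooth, then its
homological dimension is also $d$.
\end{theorem}

\begin{lemma}\label{ext}
Let $\mc{M},\mc{N}\in\rgr\mc{R}$ and $i\geq1$. If
$\Ext^i_X(\mc{M}_n,\mc{N}_n)=0$ for all $n\gg0$, then
$\Ext^i(\pi\mc{M},\pi\mc{N})=0$.
\end{lemma}

\begin{proof}
Represent a class $\xi$ by an exact sequence in $\rqgr\mc{R}$. By
Theorem~\ref{structure}(3), for $n\gg0$ this sequence is the image under
$\Psi=\pi\Phi_n$ of an exact sequence of $n$-free sheaves
\[
E:\qquad 0\to\mc{N}_n\to\mc{E}_1\to\cdots\to\mc{E}_i\to\mc{M}_n\to0.
\]
Locally free resolutions define a derived functor
$\mathbf{L}\Psi:D^-(\coh X)\to D^-(\rqgr\mc{R})$. By \eqref{tor}, it is computed
term by term on bounded complexes of $n$-free sheaves. It therefore induces a
homomorphism $\Ext^i_X(\mc{M}_n,\mc{N}_n)\to\Ext^i(\pi\mc{M},\pi\mc{N})$ that
takes the class of $E$ to $\xi$. So $\xi=0$.
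\end{proof}

\begin{proof}[Proof of Theorem~\ref{dims}]
Let $i>d$ and let $\mc{G}$ be a coherent sheaf. In the exact sequence
\[
\coH^i(X,\mc{G})\to\Ext^i_X(\mc{I}_{0,n},\mc{G})\to
\bigoplus_{j=0}^{n-1}\Ext^{i+1}_X(k(c_j),\mc{G})
\]
the first term vanishes because $\dim X=d$, and the last because each
$\OO_{X,c_j}$ is regular of dimension $d$. Lemma~\ref{ext} with $\mc{M}=\mc{R}$
shows that the cohomological dimension is at most $d$. If $X$ is smooth, then
$\Ext^i_X$ vanishes on all pairs of coherent sheaves for $i>d$
\cite[Proposition~3.13]{Hu}. So the homological dimension is at most $d$ as well.

For both lower bounds, it suffices to find $N$ with $\Ext^d(\pi\mc{R},N)\neq0$.
By duality \cite[Section~III.7]{Ha}, $\coH^d(X,\mc{G})\neq0$ when $\mc{G}$ is a
sufficiently negative power of $\mc{L}$. Represent a nonzero class
$\eta\in\Ext^d_X(\OO_X,\mc{G})$ by an exact sequence $E$ of locally free sheaves.
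We claim that $\pi\Phi_0E$ is nonzero in $\Ext^d(\pi\mc{R},\pi\Phi_0\mc{G})$.
Otherwise it is joined to the trivial extension by a finite diagram, and
Theorem~\ref{structure}(3) shows that $E\otimes\mc{I}_{0,n}$ is trivial for
$n\gg0$. But $\mc{I}_{0,n}$ has a finite locally free resolution, since the $c_j$
are smooth points, and it has rank one. So the trace map
\[
\Ext^d_X(\mc{I}_{0,n},\mc{G}\otimes\mc{I}_{0,n})\longrightarrow\coH^d(X,\mc{G})
\]
sends the class of $E\otimes\mc{I}_{0,n}$ to $\eta\neq0$. This proves the claim.
\end{proof}

\section{The strong noetherian property}\label{sect-strong}

In this section we prove part~3 of Theorem~\ref{main} by exhibiting a suitable
commutative ring. It is a Kronecker function ring \cite[Section~32]{Gi}, and it
takes the place of the infinite affine blowups and their localizations used in
\cite{ASZ} and \cite[Section~9]{KRS}.

Fix a nonempty affine open set $U=\Spec A\subseteq X$ and put
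$J=\{j\geq0:c_j\in U\}$, an infinite set. For $j\in J$, the order of vanishing at
the smooth point $c_j$ is a valuation $v_j$ on the function field $K$ of $X$.
Extend it to $K(t)$ by $v_j(\sum a_it^i)=\min_iv_j(a_i)$, and set
\[
C=\{f\in K(t):v_j(f)\geq0\text{ for all }j\in J\}\ \supseteq\ A[t].
\]
By \eqref{cofinite}, a nonzero $f\in K(t)$ has $v_j(f)=0$ for all but finitely
many $j$.

\begin{theorem}\label{not-strong}
The ring $C$ is a principal ideal domain, and $R\otimes_kC$ is not right
noetherian. Hence $R$ is not strongly noetherian on either side.
\end{theorem}

\begin{proof}
In a nonzero ideal of $C$, choose $f\neq0$ with $\sum_jv_j(f)$ minimal, and let
$g$ be any other nonzero element. Write $f$ and $g$ over a common denominator.
For large $N$ the numerators of $f$ and $t^Ng$ have no power of $t$ in common, so
$v_j(f+t^Ng)=\min\{v_j(f),v_j(g)\}$ for every $j$. Minimality forces
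$v_j(g)\geq v_j(f)$ for every $j$, so $g\in fC$.

Since each $\mc{J}_n$ is globally generated,
$M=\bigoplus_{n\geq0}\mc{J}_n(U)\otimes_AC$ is a cyclic right
$R\otimes_kC$-module. Suppose that $R\otimes_kC$ is right noetherian. Then the
$C$-torsion submodule of $M$ is finitely generated, so it is killed by a single
nonzero $f\in C$. Choose $j\in J$ with $v_j(f)=0$, and let
$\p=\{g\in C:v_j(g)>0\}$. This prime lies over the point $c_j\in\Spec A$ and does
not contain $f$. Hence
\[
(M_{j+1})_\p\ \cong\ \m_j\otimes_{\OO_{X,c_j}}C_\p
\]
is a finitely generated torsion-free module of rank one over the principal ideal
domain $C_\p$, and so is cyclic. However, its reduction modulo $\p$ has dimension
$\dim_k\m_j/\m_j^2=d\geq2$, a contradiction. For the left side, apply this to
$R^{\mathrm{op}}$.
\end{proof}

\section{Point modules}\label{sect-points}

In this last section $R$ is generated in degree one, and we prove part~5 of
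Theorem~\ref{main}. The moduli problems are those of \cite[Section~10]{KRS}. Let
$C$ be a finitely generated commutative $k$-algebra. A \emph{family of point
modules} over $C$ is a graded factor $P$ of $R\otimes_kC$ such that $P_n$ is an
invertible $C$-module for all $n\geq0$. For a \emph{family in $\rqgr R$}, this is
required only for $n\gg0$, and families are compared modulo torsion. A scheme
\emph{parametrizes} the point modules, in $\rgr R$ or in $\rqgr R$, if it
represents the corresponding functor of isomorphism classes of families. We use
only finitely generated $C$, so it does not matter how the functors are extended
to other algebras. The fibre of $P$ at a closed point $a\in\Spec C$ is written
$P|_a$.

\begin{theorem}\label{points}
Assume that $R$ is generated in degree one.
\begin{enumerate}
\item The images of the point modules in $\rqgr R$ are exactly the simple
objects.
\item No scheme locally of finite type over $k$ parametrizes the point modules,
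either in $\rgr R$ or in $\rqgr R$.
\end{enumerate}
\end{theorem}

Let $X^\circ$ be the set of closed points of $X$ other than $c_0,c_1,\dots$. If
$Z\subseteq X$ is an affine locally closed subvariety whose closed points lie in
$X^\circ$, then each $\mc{J}_n|_Z$ is invertible and generated by $R_n$. So
\begin{equation}\label{family}
\bigoplus_{n\geq0}\coH^0(Z,\mc{J}_n|_Z)
\end{equation}
is a family of point modules. Its fibre at $z$ is $Q(z)=\Gamma(\Phi_0k(z))$,
whose image in $\rqgr R$ is $\wt{z}$. The next lemma turns an isomorphism in
$\rqgr R$ into information in fixed degrees.

\begin{lemma}\label{rigid}
Let $z\in X^\circ$ and $m\geq0$. Let $N$ be a graded factor of $R$ such that
$\pi N\cong\wt{z}$ and $\dim_kN_n=1$ for $n\geq m$. If $j\geq m$ and $r\in R_1$,
then $N_jr=0$ if and only if $r^{\sigma^j}$ vanishes at $z$.
\end{lemma}

\begin{proof}
Since $N_nR_1=N_{n+1}\neq0$, the module $N_{\geq m}$ has no nonzero finite
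dimensional submodule. It therefore embeds in
$\bigoplus_{n\geq m}\Hom(\pi R[-n],\wt{z})$. As $\Phi_0k(z)$ is stable from $0$,
this sum is $Q(z)_{\geq m}$ by \eqref{sections}. Comparing dimensions gives
$N_{\geq m}\cong Q(z)_{\geq m}$, and $r$ acts on $Q(z)_j$ by the value of
$r^{\sigma^j}$ at $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{points}]
(1) A nonzero graded submodule of a point module contains all components of
large degree, so a point module has simple image. Conversely, let $x\in X$ be
any closed point, and choose a surjection $\mc{J}_1^{\sigma^j}\to k(x)$ for each
$j\geq0$. Their tensor products $\mc{J}_n\to k(x)$ define a factor module
$\mc{Q}$ of $\mc{R}$ with $\pi\mc{Q}\cong\wt{x}$. Since each $\mc{J}_n$ is
globally generated, $\Gamma(\mc{Q})$ is a factor of $R$, and so is a point
module. Now use Corollary~\ref{simples}.

(2) Suppose that $Y$ is locally of finite type and represents one of the two
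functors. Fix $x=c_{-1}\in X^\circ$, and let $V\subseteq Y$ be an affine open
neighbourhood of the point corresponding to $Q(x)$. The inclusion of $V$
corresponds to a family $P$ over $V$. Choose $m\geq0$ such that $P_n$ is
invertible for $n\geq m$, and consider the set of closed points
\[
\Sigma=\{(a,z)\in V\times X^\circ:\pi(P|_a)\cong\wt{z}\}.
\]

We first show that the image of $\Sigma$ in $X$ is dense. Let $D$ be a prime
divisor through $x$. By \eqref{cofinite}, $x$ has an affine neighbourhood $Z$ in
$D$ that misses $c_0,c_1,\dots$. The morphism $Z\to Y$ given by the family
\eqref{family} maps a neighbourhood of $x$ into $V$. So the closure of the image
of $\Sigma$ contains $D$. Since $d\geq2$ there are infinitely many such $D$, and
the closure is $X$.

We may therefore choose an irreducible component $T$ of
$\overline{\Sigma}\subseteq V\times X$, with its reduced structure, whose
projection $f:T\to X$ is dominant. Note that $\Sigma\cap T$ is dense in $T$.
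After replacing $T$ by a nonempty open subset, we may assume that $f$ is flat.
Then $f(T)$ is open, so by \eqref{cofinite} there are $j\geq m$ and a closed
point $p\in T$ with $f(p)=c_j$. Shrink $T$ around $p$ and trivialize the pullbacks
of $\mc{L}^{\sigma^j}$, $P_j$ and $P_{j+1}$. Each $r\in R_1$ now gives two regular
functions on $T$: the pullback $\alpha(r)$ of $r^{\sigma^j}$, and the function
$\beta(r)$ by which $r$ maps $P_j$ to $P_{j+1}$.

By Lemma~\ref{rigid}, at each point of $\Sigma\cap T$ the linear forms $\alpha$
and $\beta$ on $R_1$ have the same kernel. By density,
\[
\alpha(r)\beta(s)=\alpha(s)\beta(r)\qquad\text{for all }r,s\in R_1.
\]
Since $P_jR_1=P_{j+1}$, some $\beta(s)$ is a unit at $p$. Hence $\alpha(R_1)$
generates the principal ideal $\alpha(s)\OO_{T,p}$. On the other hand, $R_1$
generates $\mc{J}_1$, so this ideal is $\m_j\OO_{T,p}$. By flatness it is
isomorphic to $\m_j\otimes_{\OO_{X,c_j}}\OO_{T,p}$, which needs $d\geq2$
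generators. This contradiction proves (2), and completes the proof of
Theorem~\ref{main}.
\end{proof}

\end{document}
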